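\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\mathcal{E}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of convergence of the fractional Yamabe flow\\
for a class of initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Sire and Sun showed that the fractional Yamabe flow on the conformal
infinity of a Poincar\'e--Einstein manifold converges if its initial energy is
below an explicit threshold and a positive mass conjecture holds. We give a
short proof of their theorem which does not need the conjecture. The test
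bubbles come from the distance function of the Einstein metric, and the
analysis is done on the integral form of the equation.
\end{abstract}

\tableofcontents

\section{Introduction}

The Yamabe problem asks for a metric of constant scalar curvature in a given
conformal class. Hamilton proposed to find one as the limit of a parabolic
flow. Convergence of this flow was proved, in increasing generality, by Chow,
Ye, Schwetlick and Struwe \cite{SS}, and Brendle \cite{B1,B2}.

The scattering theory of Graham and Zworski \cite{GZ} provides conformally
covariant operators $P^g_\gamma$ of fractional order $2\gamma$, and with them a
fractional Yamabe problem \cite{CG,GQ,KMW}. The corresponding flow was
introduced by Jin and Xiong \cite{JX} on the sphere, and by Daskalopoulos, Sire
and V\'azquez \cite{DSV} in general.

Here is the setting. Let $\gamma\in(0,1)$ and $n>2\gamma$. Let $(X^{n+1},g_+)$
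be a connected Poincar\'e--Einstein manifold, that is,
$\mathrm{Ric}_{g_+}=-ng_+$ and $g_+$ has a smooth conformal compactification.
Let $(M,[g_0])$ be its conformal infinity, where $g_0$ has unit volume. A metric
$g=u^{4/(n-2\gamma)}g_0$ has volume element $d\mu$, fractional curvature $R$
and total curvature $s$ given by
\[
d\mu=u^{p+1}d\mu_0,\qquad R=u^{-p}P^{g_0}_\gamma u,\qquad s=\int_MR\,d\mu,
\qquad\text{where } p=\frac{n+2\gamma}{n-2\gamma}.
\]
The flow is
\begin{equation}\label{flow}
\partial_tu=(s-R)u,\qquad u(0)=1,
\end{equation}
and the fractional Yamabe constant is
\[
Y_\gamma(M,[g_0])=\inf_{0\ne f\in H^\gamma(M)}
\frac{\int_MfP^{g_0}_\gamma f\,d\mu_0}
{\big(\int_M|f|^{p+1}d\mu_0\big)^{2/(p+1)}}.
\]

Chan, Sire and Sun \cite[Theorem 1.2]{CSS} proved convergence of \eqref{flow}
under the energy condition \eqref{s0} below. An, Chan and Ho \cite{ACH} later
removed that condition by an analysis of interacting bubbles. Both papers
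assume a positive mass conjecture, going back to \cite{KMW}, in order to obtain
test bubbles with energy at most that of the sphere. We prove the theorem of
\cite{CSS} in the following form, where the conjecture does not appear.

\begin{thm}\label{main}
Suppose that $Y_\gamma(M,[g_0])>0$ and $\lambda_1(g_+)>\frac{n^2}4-\gamma^2$,
where $\lambda_1(g_+)$ is the bottom of the spectrum of $-\Delta_{g_+}$. If
\begin{equation}\label{s0}
s(0)\le\Big[Y_\gamma(M,[g_0])^{\frac n{2\gamma}}
+Y_\gamma(\Sn)^{\frac n{2\gamma}}\Big]^{\frac{2\gamma}n},
\end{equation}
then the flow \eqref{flow} converges in $C^\infty(M)$ to a metric of constant
fractional curvature.
\end{thm}

\begin{remark}
The spectral hypothesis is printed in \cite{CSS} as
$\lambda_1(g_+)\ge\frac{n^2}2-\gamma^2$, which implies ours. The vanishing of
the mean curvature of $M$, assumed there for $\gamma>\frac12$, is automatic by
\eqref{collar}. No sign is required of the initial curvature.
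\end{remark}

\begin{remark}
As in \cite[Remark 1.4]{CSS}, ``the flow'' means a smooth positive solution of
\eqref{flow} defined for all $t\ge0$. The theorem concerns its behavior as
$t\to\infty$. We do not address its existence or regularity.
\end{remark}

Like \cite{CSS}, we follow the scheme of Simon \cite{Si} and Brendle
\cite{B1}: a gradient inequality, proved separately near a solution and near a
bubble, shows that the flow has finite length. Three changes shorten the proof.

First, the gradient inequality has content only at times when the gradient is
small, so no integral curvature estimates are needed. By \eqref{s0} it is
enough to extract one bubble, and we do this directly instead of using a
profile decomposition.

Second, nothing is glued and no energy is expanded. The renormalized distance
from a point $z\in X$ defines a function $U_z$ on $M$, and the comparison
theorems for Ricci curvature bound its energy by that of the sphere. This
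function is due to Dutta and Javaheri \cite{DJ} and Li, Qing and Shi
\cite{LQS}. Wang and Zhou \cite{WZ} used it, with the same radial extension as
in our Appendix, to estimate $Y_\gamma$. The pointwise inequality that we prove
for $U_z$ is the fractional analogue of one for $\gamma=1$, $n=3$ presented by
Mazurowski, Wang, Yao and Zhou \cite{MWYZ}. What appears to be new is to let
$z$ tend to $M$ and use the $U_z$ as test bubbles for the flow.

Third, uniform convergence follows from convergence in $L^{p+1}$ by integrating
the equation in time, with no Moser iteration or Harnack inequality. This way
of combining the Green's function with a one-sided bound on $\partial_tu$ is
borrowed from the work of Bonforte and V\'azquez \cite{BV} and Bonforte and
Figalli \cite{BF} on nonlinear diffusion.

No result of \cite{CSS,ACH,DJ,LQS,WZ,MWYZ} is used. Apart from textbook
analysis, the results we quote are stated in Section \ref{sec:prelim} or where
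they are applied.

\section{Preliminaries and basic tools}\label{sec:prelim}

We write $P=P^{g_0}_\gamma$, $Y=Y_\gamma(M,[g_0])$, and
\[
a=\frac{n-2\gamma}2,\qquad q=\frac{p+1}p,\qquad
\sigma=Y_\gamma(\Sn)^{\frac n{2\gamma}},\qquad\text{so that}\quad
a(p+1)=n,\quad a(p-1)=2\gamma .
\]
Integrals and the norms $\|\cdot\|_m$ of $L^m$ refer to the background metric
unless a measure is shown.

\subsection*{The operator and its inverse}

We recall the definition of $P$ from \cite{GZ,CG}. On a collar
$M\times(0,\rho_0)$ of the boundary,
\begin{equation}\label{collar}
g_+=\rho^{-2}(d\rho^2+g_\rho),\qquad g_\rho=g_0+O(\rho^2),
\end{equation}
with $g_\rho$ smooth up to $\rho=0$. For $f\in C^\infty(M)$ there is a unique
solution $\Ext f$ of $(\Delta_{g_+}+\frac{n^2}4-\gamma^2)\Ext f=0$ such that
$\rho^{-a}\Ext f\to f$ at $M$. It satisfies, uniformly on $M$,
\begin{equation}\label{ext}
\Ext f=\rho^a\big(f-c_\gamma\rho^{2\gamma}Pf+o(\rho^{2\gamma})\big),\qquad
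c_\gamma=-2^{-2\gamma}\Gamma(-\gamma)/\Gamma(\gamma)>0.
\end{equation}
The operator $P$ so defined is a self-adjoint classical pseudodifferential
operator with principal symbol $|\xi|^{2\gamma}$, and
$P^g_\gamma f=u^{-p}P(uf)$.

If $f>0$, the negative part of $\Ext f$ has compact support, so it vanishes by
the hypothesis on $\lambda_1(g_+)$. Then $\Ext f>0$ by the strong maximum
principle. By linearity $\Ext f\ge0$ when $f\ge0$, and \eqref{ext} gives
\begin{equation}\label{mp}
f\ge0,\quad f(x)=0\quad\Longrightarrow\quad Pf(x)\le0 .
\end{equation}

Since $Y>0$, we may use $\langle f,w\rangle=\int fPw$ as the inner product of
$H^\gamma=H^\gamma(M)$. Its norm $\|\cdot\|$ satisfies
$Y\|f\|_{p+1}^2\le\|f\|^2$. The inverse $K=P^{-1}$ maps $L^q$ boundedly to
$H^\gamma$, with $\langle Kf,w\rangle=\int fw$. We work with the $C^2$
functional on $H^\gamma$
\[
I(v)=\frac12\|v\|^2-\frac1{p+1}\int v_+^{p+1},\qquad \nabla I(v)=v-Kv_+^p .
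\]
The kernel $G$ of $K$ is positive \cite[Proposition 1.5]{KMW}. As $K$ is a
classical pseudodifferential operator with principal symbol $|\xi|^{-2\gamma}$,
$G$ is smooth off the diagonal and
\begin{equation}\label{green}
G(x,y)=(1+o(1))\,g_{n,\gamma}\,d(x,y)^{-2a}\quad\text{uniformly as }d(x,y)\to0.
\end{equation}
Here $\bar G(\xi,\xi')=g_{n,\gamma}|\xi-\xi'|^{-2a}$ is the kernel of
$\bar K=(-\Delta_{\R^n})^{-\gamma}$. Hence $K$ maps $L^m$ to $C(M)$ for
$m>\frac n{2\gamma}$, and the Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{hls}
\|K(Wf)\|_m\le C_m\|W\|_{n/2\gamma}\|f\|_m\qquad(p+1\le m<\infty).
\end{equation}

\begin{lem}\label{reg}
A nonzero solution $0\le v\in L^{p+1}$ of $v=Kv^p$ is smooth and positive.
\end{lem}

\begin{proof}
This is the Brezis--Kato argument. Put $W=v^{p-1}1_{\{v>N\}}$, so that
$v-K(Wv)$ is bounded. Given $m\ge p+1$, for large $N$ the map $f\mapsto K(Wf)$
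is a contraction of both $L^{p+1}$ and $L^m$ by \eqref{hls}. So $v\in L^m$ for
every $m<\infty$. Then $v=Kv^p$ is continuous and positive, and smooth by
elliptic regularity.
\end{proof}

\subsection*{Bubbles and blow-up}

On the round sphere, $P_\gamma$ acts on spherical harmonics of degree $j$ by
$\kappa_j=\Gamma(j+\frac n2+\gamma)/\Gamma(j+\frac n2-\gamma)$, and
$Y_\gamma(\Sn)=\kappa_0|\Sn|^{2\gamma/n}$ \cite{Be}. For
$\zeta=(y,\lambda)\in\R^n\times(0,\infty)$ the bubble
\[
B_\zeta(\xi)=\kappa_0^{\frac1{p-1}}
\Big(\frac{2\lambda}{\lambda^2+|\xi-y|^2}\Big)^a
\quad\text{satisfies}\quad B_\zeta=\bar KB_\zeta^p,\quad
\int_{\R^n} B_\zeta^{p+1}=\sigma .
\]
By \cite{CLO}, every nonzero solution $0\le B\in L^{p+1}(\R^n)$ of
$B=\bar KB^p$ is a bubble.

Given $B=B_\zeta$, put $Z_0=B$ and $Z_j=\partial B_\zeta/\partial\zeta_j$ for
$1\le j\le n+1$. Stereographic projection turns $B^{p+1}d\xi$ into a multiple
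of the round measure, the operator $\phi\mapsto B^{-1}\bar K(B^p\phi)$ into
$\kappa_0P_\gamma^{-1}$, and the $Z_j/B$ into a basis of the harmonics of degree
at most $1$. Since $\kappa_1=p\kappa_0$, it follows that for
$w\in L^{p+1}(\R^n)$, with $\theta=\kappa_1/\kappa_2<1$,
\begin{equation}\label{gap}
\int B^{p-1}w\,\bar K(B^{p-1}w)\le
\begin{cases}
\int B^{p-1}w^2&\text{always},\\[2pt]
\frac\theta p\int B^{p-1}w^2&\text{if }\int B^{p-1}Z_jw=0\text{ for all }j.
\end{cases}
\end{equation}

Given $x_k\to x_*$ in $M$ and $\eps_k\to0$, we call
$M_k=(M,\eps_k^{-2}g_0)$ a \emph{blow-up sequence}. A function $v$ on $M$ is
carried to $M_k$ as $\eps_k^av$, and keeps its name. This preserves $\|v\|$,
$\|v\|_{p+1}$, $I(v)$, $\|\nabla I(v)\|$ and $Y$, and replaces $K$ by the
operator $K_k$ with kernel $G_k=\eps_k^{2a}G$.

Choose coordinates near $x_*$ in which $d\mu_0=dx$ and $g_0(x_*)$ is Euclidean.
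(In normal coordinates, replace $x^1$ by $\int_0^{x^1}\sqrt{\det g_0}\,dx^1$.)
Then $x=x_k+\eps_k\xi$ identifies $D_k=\{|\xi|<\eps_k^{-1/2}\}\subset\R^n$ with
a subset of $M_k$, preserving measure. A function on $\R^n$ is regarded as a
function on $M_k$ by restricting it to $D_k$ and extending by zero. Balls of
radius $r$ in $M_k$ have volume at most $Cr^n$. If $d_k$ is the distance of
$M_k$, then by \eqref{green}
\begin{equation}\label{greenk}
G_k\le Cd_k^{-2a}\ \text{ on }M_k\times M_k,\qquad
G_k=(1+o(1))\bar G\ \text{ uniformly on }D_k\times D_k .
\end{equation}

\begin{lem}\label{conv}
Let $f_k$ be bounded in $L^q(M_k)$, and let $f\in L^q(\R^n)$.
\begin{enumerate}
\item[(a)] If $\|f_k-f\|_{L^q(M_k)}\to0$, then
$\|K_kf_k-\bar Kf\|_{L^{p+1}(M_k)}\to0$.
\item[(b)] If $f_k1_{D_k}\rightharpoonup f$ in $L^q(\R^n)$, then
$K_kf_k\to\bar Kf$ in $L^1_{\rm loc}(\R^n)$.
\end{enumerate}
\end{lem}

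\begin{proof}
(a) The operators $K_k,\bar K:L^q\to L^{p+1}$ are uniformly bounded, so we may
take $f_k=f\in C_c(\R^n)$. By \eqref{greenk}, $K_kf\to\bar Kf$ locally
uniformly, and both are bounded by $C(1+d_k(x_k,\cdot))^{-2a}$. Their tails are
uniformly small in $L^{p+1}$ because $2a(p+1)=2n$.

(b) Let $\xi$ range over a compact set and split the integral
$\int G_k(\xi,\cdot)f_k$ in three. The ball $|\xi'-\xi|<r$ contributes
$O(r^{2\gamma})$ in $L^1$. The complement in $M_k$ of the ball
$|\xi'-\xi|<1/r$ contributes $O(r^a)$, by H\"older's inequality. The same
bounds hold for $\bar Kf$. The contribution of the remaining annulus converges
pointwise and boundedly. Now let $r\to0$.
\end{proof}

\subsection*{The flow}

Put $F(t)=\int_M(R-s)^2d\mu$.

\begin{lem}\label{basic}
Along the flow, $\mu(M)=1$, $s=\|u\|^2\ge Y$ and $s'=-2F$. Moreover, there is
$b>0$ such that $e^{-bt}u(x,t)$ is nonincreasing in $t$.
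\end{lem}

\begin{proof}
We have $\frac d{dt}\mu(M)=(p+1)s\,(\mu(M)-1)$, so $\mu(M)=1$. Hence
$s=\int uPu\ge Y$ and $s'=2\int(s-R)R\,d\mu=-2F$.

At a point where $R(t)$ attains its minimum, \eqref{mp} applied to
$(R-\min R)u$ gives $P(Ru)\le R^2u^p$. At that point
\[
\partial_tR=u^{-p}P\big((s-R)u\big)-pR(s-R)\ge(p-1)R(R-s),
\]
which is positive if $R<0$. So a negative minimum of $R$ on $M\times[0,T]$ can
occur only at $t=0$. Thus $s-R\le b:=s(0)+\max|R(0)|$.
\end{proof}

\section{Long time behavior and convergence}

We consider sequences $v_k\in H^\gamma$ such that
\begin{equation}\label{PS}
v_k\ge0,\qquad\|\nabla I(v_k)\|\to0,\qquad
\|v_k\|^2=\int v_k^{p+1}\to\ell,\qquad 0<\ell<Y^{\frac n{2\gamma}}+\sigma .
\end{equation}
Note that $I(v_k)=\frac\gamma n\|v_k\|^2\to\frac\gamma n\ell$.

\begin{lem}\label{dich}
Under \eqref{PS}, a subsequence falls into one of two cases.
\begin{enumerate}
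\item \emph{Compact case:} $v_k\to v$ in $H^\gamma$, where $v=Kv^p$ is smooth
and positive.
\item \emph{Noncompact case:} $\ell=\sigma$, and $\|v_k-B\|_{L^{p+1}(M_k)}\to0$
for some blow-up sequence $M_k$ and some bubble $B$.
\end{enumerate}
\end{lem}

\begin{proof}
We pass to subsequences freely. Let $v_k\to v$ weakly in $H^\gamma$ and
strongly in $L^p$. Then $v=Kv^p$, and $f_k=|v_k^p-v^p|$ is bounded in $L^q$ and
tends to $0$ in $L^1$. Also $\|v_k-v\|_{p+1}\le\|Kf_k\|_{p+1}+o(1)$. If this
tends to $0$, then $v_k=Kv_k^p+\nabla I(v_k)\to v$ in $H^\gamma$, and we are in
the compact case by Lemma \ref{reg}.

Suppose instead that $\|Kf_k\|_{p+1}\ge c>0$. We locate the concentration by
Hedberg's argument \cite{He}. Let $f_k^*$ be the Hardy--Littlewood maximal
function of $f_k$, and let $N_k=\sup_{x,r}r^{-a}\int_{d(x,\cdot)<r}f_k$.
Summing over the dyadic annuli inside and outside a radius $r$, we get
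\[
Kf_k\le C\inf_{r>0}\big(r^{2\gamma}f_k^*+r^{-a}N_k\big)
\le CN_k^{1-1/p}(f_k^*)^{1/p}.
\]
Since $f_k^*$ is bounded in $L^q$, $N_k$ stays away from $0$. So there are
$x_k\to x_*$ and $\eps_k$ with $\int_{d(x_k,\cdot)<\eps_k}f_k\ge c\,\eps_k^a$.
Here $\eps_k\to0$ because $f_k\to0$ in $L^1$. The integral of $v^p$ over the
same ball is $o(\eps_k^a)$ by H\"older's inequality. On $M_k$ this means that
$\int_{|\xi|<2}v_k^p\,d\xi\ge c/2$.

Hence $v_k^p1_{D_k}\rightharpoonup f\ne0$ in $L^q(\R^n)$. By Lemma
\ref{conv}(b), $v_k=K_kv_k^p+\nabla I(v_k)$ converges almost everywhere to
$B=\bar Kf$. Therefore $f=B^p$, the function $B$ is a bubble, and
$v_k1_{D_k}\rightharpoonup B$ in $L^{p+1}(\R^n)$.

Put $w_k=v_k-K_kB^p$. By Lemma \ref{conv}(a), $\|K_kB^p-B\|_{p+1}\to0$. Using
the Brezis--Lieb lemma \cite{BL} in the second line, we find
\begin{align*}
\|w_k\|^2&=\|v_k\|^2-2\int v_kB^p+\int B^pK_kB^p\to\ell-\sigma,\\
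\int|w_k|^{p+1}&=\int|v_k-B|^{p+1}+o(1)\to\ell-\sigma .
\end{align*}
So $Y(\ell-\sigma)^{1-2\gamma/n}\le\ell-\sigma$. Since
$\ell-\sigma<Y^{n/2\gamma}$, this forces $\ell=\sigma$, and we are in the
noncompact case.
\end{proof}

The main step is the following gradient inequality. Sections \ref{sec:compact}
and \ref{sec:noncompact} prove it in the two cases.

\begin{prop}\label{key}
Under \eqref{PS}, there are $\delta\in(0,1]$ and $C$ such that, along a
subsequence,
\[
I(v_k)-\frac\gamma n\ell\le C\|\nabla I(v_k)\|^{1+\delta}.
\]
\end{prop}

We now deduce Theorem \ref{main}. Let $s_\infty=\lim s(t)\ge Y$. If
$s(t)=s_\infty$ at some time, then $F=0$ from then on and the flow is
stationary. So we assume that $s(t)>s_\infty$ for all $t$. By \eqref{s0},
$\ell:=s_\infty^{n/2\gamma}<Y^{n/2\gamma}+\sigma$.

\begin{lem}\label{Lp}
As $t\to\infty$, $u(t)$ converges in $L^{p+1}$ to a function
$u_\infty\not\equiv0$.
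\end{lem}

\begin{proof}
We claim that $s-s_\infty\le CF^{(1+\delta)/2}$ for some $C$, some
$\delta>0$ and all large $t$. Otherwise there are $t_k\to\infty$ with
\begin{equation}\label{contra}
s(t_k)-s_\infty>kF(t_k)^{(1+1/k)/2}.
\end{equation}
In particular $F(t_k)\to0$. Let $v_k=s^{1/(p-1)}u$ at time $t_k$. Then
$\|v_k\|^2=\int v_k^{p+1}=s(t_k)^{n/2\gamma}$ and, since $q<2$,
\[
\|\nabla I(v_k)\|\le C\|Pv_k-v_k^p\|_q
\le C\Big(\int|R-s|^qd\mu\Big)^{1/q}\le CF(t_k)^{1/2}.
\]
So \eqref{PS} holds, and along a subsequence Proposition \ref{key} gives
\[
s(t_k)-s_\infty\le C\Big(I(v_k)-\frac\gamma n\ell\Big)
\le CF(t_k)^{(1+\delta)/2}.
\]
This contradicts \eqref{contra} for large $k$ and proves the claim.

The claim and $s'=-2F$ give
$-\frac d{dt}(s-s_\infty)^{\delta/(1+\delta)}\ge cF^{1/2}$ for large $t$. Hence
$\|\partial_tu^{(p+1)/2}\|_2=\frac{p+1}2F^{1/2}$ is integrable on $(0,\infty)$.
So $u^{(p+1)/2}$ converges in $L^2$, and $u$ converges in $L^{p+1}$ to a limit
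of norm $1$.
\end{proof}

\begin{lem}\label{unif}
The convergence is uniform, and $u_\infty$ is a smooth positive solution of
$Pu_\infty=s_\infty u_\infty^p$.
\end{lem}

\begin{proof}
Apply $K$ to the equation $\frac1p\partial_tu^p=su^p-Pu$ and integrate in time:
\begin{equation}\label{avg}
A_h(t):=\frac1h\int_t^{t+h}u\,d\tau
=\frac1h\int_t^{t+h}sKu^p\,d\tau+\frac{Ku^p(t)-Ku^p(t+h)}{ph}.
\end{equation}
Since $e^{-bt}u$ is nonincreasing,
\begin{equation}\label{squeeze}
e^{-bh}A_h(t)\le u(t)\le e^{bh}A_h(t-h).
\end{equation}
Take $h=1$ and use $u(\tau)\le e^bu(t)$ on the right of \eqref{avg}. This gives
$u(t+1)\le CKu^p(t)$.

Fix $m\ge p+1$. By Lemma \ref{Lp}, $\|u^{p-1}1_{\{u>N\}}\|_{n/2\gamma}\to0$ as
$N\to\infty$, uniformly in $t$. With $N$ large, \eqref{hls} therefore yields
\[
\|u(t+1)\|_m\le\tfrac12\|u(t)\|_m+CN^p .
\]
So $u(t)$ is bounded in every $L^m$ with $m<\infty$, and converges in each by
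interpolation. Hence $Ku^p(t)\to Ku_\infty^p$ uniformly. By \eqref{avg},
$A_h(t)\to s_\infty Ku_\infty^p$ uniformly for each fixed $h$. As
$A_h(t)\to u_\infty$ in $L^{p+1}$, we get $u_\infty=s_\infty Ku_\infty^p$, so
$u_\infty$ is smooth and positive by Lemma \ref{reg}. Finally let $t\to\infty$
and then $h\to0$ in \eqref{squeeze}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the convergence of derivatives remains. Take
$u_\infty^{4/(n-2\gamma)}g_0$ as the background metric, so that $P1=s_\infty$
and $\psi=u^p-1\to0$ uniformly. The flow reads
\[
\partial_t\psi=-P\big(\psi+Q(\psi)\big)+ps\psi+p(s-s_\infty),\qquad
Q(\psi)=p(1+\psi)^{1/p}-p-\psi .
\]
The norm $|f|_j=\|P^{j/2}f\|_2$ is equivalent to that of $H^{j\gamma}$. Since
$Q(0)=Q'(0)=0$, the standard product and composition estimates
\cite[\S2.8]{BCD} give $|Q(\psi)|_{j+1}\le C_j\|\psi\|_\infty|\psi|_{j+1}$ when
$\|\psi\|_\infty\le\frac12$. Thus, for each $j$ and all large $t$,
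\[
\frac12\frac d{dt}|\psi|_j^2\le-\frac12|\psi|_{j+1}^2+C|\psi|_j^2+C
\le-|\psi|_j^2+C',
\]
where we interpolated $|\psi|_j$ between $|\psi|_{j+1}$ and the bounded
quantity $|\psi|_0$. So $\psi$ is bounded in every Sobolev space, and
$\psi\to0$ in $C^\infty(M)$.
\end{proof}

\section{The compact case}\label{sec:compact}

Here we use Simon's reduction \cite{Si} to the inequality of {\L}ojasiewicz
\cite{Lo}: if $J$ is real analytic near $0\in\R^N$, then
$|J(y)-J(0)|\le C|\nabla J(y)|^{1+\delta}$ near $0$, for some $\delta\in(0,1]$.

\begin{proof}[Proof of Proposition \ref{key} in the compact case]
We have $v_k\to v$ and $I(v)=\frac\gamma n\ell$. The Hessian
$Lf=f-pK(v^{p-1}f)$ of $I$ at $v$ is self-adjoint on $H^\gamma$. By
ellipticity, its kernel $\mathcal N$ is a finite-dimensional space of smooth
functions. Let $\Pi$ be the orthogonal projection onto $\mathcal N$, and put
\[
\Psi(f)=\nabla I(f)+\Pi(f-v).
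\]
This map is $C^1$ on $H^\gamma$, and $\Psi(v)=0$. Since $\min v>0$, both $\Psi$
and $I$ are real analytic near $v$ in the Banach space $H^\gamma\cap C(M)$. On
either space $D\Psi(v)=L+\Pi$ is injective and is a compact perturbation of the
identity, so it is invertible. Apply the inverse function theorem in both
spaces. We obtain a Lipschitz local inverse $\Psi^{-1}$ in $H^\gamma$ whose
restriction to $\mathcal N$ is, by uniqueness, analytic with values in
$H^\gamma\cap C(M)$. So $J=I\circ\Psi^{-1}|_{\mathcal N}$ is analytic near $0$,
and $J(0)=I(v)$.

Let $y_k=\Pi(v_k-v)$ and $\hat v_k=\Psi^{-1}(y_k)$. Then
$\Psi(v_k)-\Psi(\hat v_k)=\nabla I(v_k)$, so
$\|v_k-\hat v_k\|\le C\|\nabla I(v_k)\|$. As $\nabla I$ is Lipschitz near $v$,
we have $\|\nabla I\|\le C\|\nabla I(v_k)\|$ on the segment from $v_k$ to
$\hat v_k$. Therefore
\[
|I(v_k)-J(y_k)|\le C\|\nabla I(v_k)\|^2,\qquad
|\nabla J(y_k)|\le C\|\nabla I(v_k)\| .
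\]
The {\L}ojasiewicz inequality for $J$ completes the proof.
\end{proof}

\section{The noncompact case}\label{sec:noncompact}

For $z\in X$ and $x\in M$ define
\begin{equation}\label{Uz}
U_z(x)=\kappa_0^{\frac1{p-1}}\lim_{\rho\to0}
\Big(\frac2\rho\,e^{-d_{g_+}(z,(x,\rho))}\Big)^a .
\end{equation}
By \eqref{collar} and the triangle inequality, the expression in parentheses
increases as $\rho$ decreases, and $U_{z'}\le e^{a\,d_{g_+}(z,z')}U_z$. The
next statement, proved in the Appendix, takes the place of the positive mass
conjecture.

\begin{prop}\label{test}
For every $z\in X$, the function $U_z$ is continuous and positive, and
\[
\int U_z^{p+1}\le\sigma,\qquad U_z\le KU_z^p .
\]
\end{prop}

Our test bubbles are $V_z=KU_z^p$, which depend continuously on $z$. They
satisfy $\|V_z\|^2=\int U_z^pV_z\le\int U_z^{p-1}V_z^2$. Maximizing the
integrand pointwise, we get for all $\alpha>0$
\begin{equation}\label{level}
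I(\alpha V_z)\le\int\Big(\frac12U_z^{p-1}(\alpha V_z)^2
-\frac{(\alpha V_z)^{p+1}}{p+1}\Big)
\le\frac\gamma n\int U_z^{p+1}\le\frac\gamma n\sigma .
\end{equation}

Let $M_k$ and $B=B_{\zeta_*}$ be given by Lemma \ref{dich}. On the collar use
the coordinates $(\xi,\tau)$ defined by
$(x,\rho)=(x_k+\eps_k\xi,\eps_k\tau)$. When $z$ is the point with coordinates
$\zeta$, write $U_{k,\zeta}$ and $V_{k,\zeta}=K_kU_{k,\zeta}^p$ for $U_z$ and
$V_z$ carried to $M_k$.

\begin{lem}\label{close}
$\|V_{k,\zeta}-B_\zeta\|_{L^{p+1}(M_k)}\to0$, locally uniformly in $\zeta$.
\end{lem}

\begin{proof}
Let $\zeta_k\to\zeta=(y,\lambda)$ and $U_k=U_{k,\zeta_k}$. In the coordinates
$(\xi,\tau)$, the metric $g_+$ converges locally uniformly to the hyperbolic
metric of the half-space. Using hyperbolic geodesics as competitors, we see
that the upper limit of $d_{g_+}(\zeta_k,(\xi,\tau))$ is at most the hyperbolic
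distance $d_{\mathbb H}(\zeta,(\xi,\tau))$. By the monotonicity in \eqref{Uz},
\[
\liminf_{k\to\infty}U_k(\xi)\ge\kappa_0^{\frac1{p-1}}\lim_{\tau\to0}
\Big(\frac2\tau e^{-d_{\mathbb H}(\zeta,(\xi,\tau))}\Big)^a=B_\zeta(\xi),
\]
since $\cosh d_{\mathbb H}=(|\xi-y|^2+\lambda^2+\tau^2)/(2\lambda\tau)$. So
$\int(B_\zeta^{p+1}-U_k^{p+1})_+\to0$ by dominated convergence. Because
$\int U_k^{p+1}\le\sigma=\int_{\R^n}B_\zeta^{p+1}$, it follows that
$\int_{M_k}|U_k^{p+1}-B_\zeta^{p+1}|\to0$. Hence
$\|U_k^p-B_\zeta^p\|_{L^q(M_k)}\to0$, and Lemma \ref{conv}(a) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in the noncompact case]
We work on $M_k$. The continuous maps
\[
\Phi_k(\alpha,\zeta)=\Big(\int B^{p-1}Z_j\,(\alpha V_{k,\zeta}-v_k)\Big)_{0\le j\le n+1}
\in\R^{n+2}
\]
converge uniformly near $(1,\zeta_*)$ to
$\Phi(\alpha,\zeta)=\big(\int_{\R^n}B^{p-1}Z_j(\alpha B_\zeta-B)\big)_j$, by
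Lemma \ref{close}. The map $\Phi$ vanishes at $(1,\zeta_*)$, and its derivative
there is the invertible Gram matrix $\big(\int B^{p-1}Z_iZ_j\big)$. By Brouwer
degree, for large $k$ the maps $\Phi_k$ have zeros
$(\alpha_k,\zeta_k)\to(1,\zeta_*)$. Put $w_k=\alpha_kV_{k,\zeta_k}-v_k$. Then
$\|w_k\|_{p+1}\to0$, and $w_k1_{D_k}$ satisfies the orthogonality conditions in
\eqref{gap}.

Let $\phi_k=B^{p-1}w_k$, which is supported in $D_k$, and
$S_k=\int B^{p-1}w_k^2=\langle K_k\phi_k,w_k\rangle$. By \eqref{greenk} and
both cases of \eqref{gap},
\[
\|K_k\phi_k\|^2=\int\phi_kK_k\phi_k
\le\int\phi_k\bar K\phi_k+o(1)\int|\phi_k|\,\bar K|\phi_k|
\le\frac{\theta+o(1)}pS_k .
\]
The Cauchy--Schwarz inequality then gives $pS_k\le(\theta+o(1))\|w_k\|^2$.

By Taylor's formula, for some $\tau_k\in(0,1)$,
\[
I(v_k+w_k)=I(v_k)+\langle\nabla I(v_k),w_k\rangle+\frac12\|w_k\|^2
-\frac p2\int(v_k+\tau_kw_k)_+^{p-1}w_k^2 .
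\]
Since $(v_k+\tau_kw_k)_+^{p-1}-B^{p-1}\to0$ in $L^{n/2\gamma}$, the last
integral is $S_k+o(1)\|w_k\|^2$. With \eqref{level} we conclude that, for large
$k$,
\[
\frac\gamma n\sigma\ge I(v_k+w_k)
\ge I(v_k)-\|\nabla I(v_k)\|\,\|w_k\|+\frac{1-\theta}4\|w_k\|^2
\ge I(v_k)-\frac{\|\nabla I(v_k)\|^2}{1-\theta}.
\]
As $\ell=\sigma$, this is the assertion with $\delta=1$.
\end{proof}

\appendix
\section{Some comparison estimates}

Fix $z\in X$ and let $r=d_{g_+}(z,\cdot)$. Constants here may depend on $z$.
Since $\mathrm{Ric}_{g_+}=-ng_+$, the Laplacian and volume comparison theorems
\cite[Chapter I]{SY} give
\begin{equation}\label{compare}
\Delta_{g_+}r\le n\coth r\ \text{ as distributions},\qquad
\operatorname{vol}\{r<T\}\le|\Sn|\int_0^T\sinh^nt\,dt
\le\frac{|\Sn|}{2^n}\,\frac{e^{nT}}n .
\end{equation}
The following lemma and the volume bound after it are known; see
\cite{DJ,LQS}, and \cite{MWYZ} for arguments close to those given here.

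\begin{lem}\label{dist}
There is a Lipschitz function $\beta$ on $M$ such that
$r(x,\rho)=-\log\rho+\beta(x)+O(\rho^2)$.
\end{lem}

\begin{proof}
By \eqref{collar}, the function $\eta=-\log\rho$ has $|\nabla\eta|=1$ and
$\nabla^2\eta=\rho^{-2}(g_\rho-\frac\rho2\partial_\rho g_\rho)$. So along a unit
speed geodesic in the collar, $\omega=\dot\eta$ satisfies
\begin{equation}\label{ode}
\dot\omega=(1+O(\rho^2))(1-\omega^2).
\end{equation}
Choose $\rho_1$ so small that $z\notin\{\rho\le\rho_1\}$ and the first factor
is at least $\frac12$ on that set. Take a minimizing geodesic from $z$ to a
point of $\{\rho<\rho_1\}$ where $r$ is differentiable, and measure arclength
$t$ from its last crossing of $\{\rho=\rho_1\}$. Then $\omega(0)\ge0$, so
$\tanh(t/2)\le\omega\le1$ and $\rho$ is comparable to $e^{-t}$. Returning to
\eqref{ode}, we get $\omega\ge\tanh(t-C)$, hence $1-\omega\le C\rho^2$. At the
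endpoint $\omega=g_+(\nabla r,\nabla\eta)$. So almost everywhere in
$\{\rho<\rho_1\}$,
\[
0\le\rho\,\partial_\rho(r-\eta)=1-\omega\le C\rho^2,\qquad
|d(r-\eta)|^2_{\rho^2g_+}=2\rho^{-2}(1-\omega)\le C .
\]
Thus $r-\eta$ is Lipschitz up to $M$, and differs from its boundary value
$\beta$ by $O(\rho^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
By Lemma \ref{dist}, $U=U_z=\kappa_0^{1/(p-1)}(2e^{-\beta})^a$ is continuous
and positive. The volume element of $g_+$ on the collar is
$(1+O(\rho^2))\rho^{-n-1}d\rho\,d\mu_0$, so the lemma also gives
\[
\operatorname{vol}\{r<T\}=(1+o(1))\frac{e^{nT}}n\int_Me^{-n\beta}
\qquad\text{as }T\to\infty .
\]
By \eqref{compare}, $\int(2e^{-\beta})^n\le|\Sn|$. That is,
$\int U^{p+1}\le\kappa_0^{n/2\gamma}|\Sn|=\sigma$.

On hyperbolic space with the round metric at infinity, $\Ext1$ is a positive
function $\varphi$ of the distance $t$ from the origin, and $\rho=2e^{-t}$. Its
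equation, $(\varphi'\sinh^nt)'=-(\frac{n^2}4-\gamma^2)\varphi\sinh^nt$, shows
that $\varphi'\le0$. By \eqref{ext},
\[
\varphi(t)=(2e^{-t})^a\big(1-c_\gamma\kappa_0(2e^{-t})^{2\gamma}
+o(e^{-2\gamma t})\big).
\]
On $X$ put $W=\kappa_0^{1/(p-1)}\varphi(r)$. By \eqref{compare},
$(\Delta_{g_+}+\frac{n^2}4-\gamma^2)W\ge0$ weakly. By Lemma \ref{dist}, and
because $\gamma<1$,
\[
W=\rho^a\big(U-c_\gamma\rho^{2\gamma}U^p+o(\rho^{2\gamma})\big).
\]

Let $f>U^p$ be smooth and $v=Kf>0$. The quotient $W/\Ext v$ is continuous on
$X\cup M$ and is a weak subsolution of
$\operatorname{div}\big((\Ext v)^2\nabla\,\cdot\,\big)=0$. It therefore attains
its maximum at a point $x\in M$. By \eqref{ext},
\[
\frac W{\Ext v}=\frac Uv\Big(1+c_\gamma\rho^{2\gamma}
\Big(\frac fv-U^{p-1}\Big)+o(\rho^{2\gamma})\Big).
\]
Maximality forces $U^{p-1}v\ge f>U^p$ at $x$, so $U(x)<v(x)$. Since $x$
maximizes $U/v$, we have $U<Kf$ on all of $M$. Letting $f\to U^p$ uniformly
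gives $U\le KU^p$.
\end{proof}

\end{document}
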